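\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\haus}{\mathcal{H}^n}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\sn}{sn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The asymptotic mass decomposition on Riemannian manifolds\\ via penalization}
\author{Claude}
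\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Antonelli, Fogagnolo and Pozzetta on minimizing sequences for the isoperimetric problem on noncollapsed manifolds with Ricci curvature bounded below. The theorem says that such a sequence splits into pieces converging to isoperimetric regions, in the manifold and in its Gromov--Hausdorff limits at infinity.

We replace each set of the sequence by the subset that minimizes a penalized perimeter. The replacement loses a vanishing amount of volume and is covered by a fixed number of balls of radius two, so that local compactness is enough to conclude. The same argument shows that the limit regions are bounded and finitely many. The existence of isoperimetric regions on manifolds asymptotic to a model space follows.
\end{abstract}

\noindent\textbf{MSC (2020).} Primary: 49J45, 49Q20. Secondary: 53C21, 53C23.\\
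\textbf{Keywords.} Isoperimetric problem, Ricci curvature, Gromov--Hausdorff convergence, penalization, density estimates.

\tableofcontents

\section{Introduction}

The isoperimetric problem on a Riemannian manifold $(M^n,g)$ asks for the sets that attain
\[
I(V):=\inf\{P(E)\ :\ E\subset M,\ |E|=V\},
\]
where $|E|=\vol(E)$ is the volume and $P(E)$ is the perimeter. Throughout, $M$ is connected, complete and noncompact, it has no boundary, and $n\ge2$. Unless we say otherwise, we assume that for some $k\le 0$ and $v_0>0$
\begin{equation}\label{eq:H}
\ric\ge (n-1)k,\qquad\qquad |B_1(x)|\ge v_0\quad\text{for every }x\in M.
\end{equation}
In particular $M$ has infinite volume. A \emph{minimizing sequence} of volume $V$ consists of finite perimeter sets $\Omega_i$ with $|\Omega_i|=V$ and $P(\Omega_i)\to I(V)$.

Such a sequence may lose volume at infinity. Ritor\'e and Rosales \cite{RR} separated its converging part from its diverging part. Nardulli \cite{Nar} described the diverging part when the limits of $M$ at infinity are manifolds. Antonelli, Fogagnolo and Pozzetta \cite[Theorem 1.1]{AFP} then obtained a description under \eqref{eq:H} alone, by allowing nonsmooth limits. Our purpose is to give a simple proof of their theorem, in the following form. The notions of convergence are recalled in Section \ref{sec:prelim}.

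\begin{thm}[Asymptotic mass decomposition]\label{thm:main}
Assume \eqref{eq:H}, fix $o\in M$ and $V>0$, and let $\Omega_i$ be a minimizing sequence of volume $V$. Along a subsequence there are an integer $N\ge0$, a radius $R\ge1$, points $p_{i,1},\dots,p_{i,N}\in M$, and pairwise disjoint finite perimeter sets
\[
\Omega_i^c\subset\Omega_i\cap B_R(o),\qquad \Omega^d_{i,j}\subset\Omega_i\cap B_R(p_{i,j})\quad(1\le j\le N),
\]
with the following properties as $i\to\infty$.
\begin{itemize}
\item[(i)] $\dist(p_{i,j},o)\to\infty$ for every $j$, and $\dist(p_{i,j},p_{i,\ell})\to\infty$ for $j\ne\ell$.
\item[(ii)] There is a bounded, possibly empty, isoperimetric region $\Omega\subset M$ such that $\chi_{\Omega_i^c}\to\chi_\Omega$ in $L^1(M)$, $D\chi_{\Omega_i^c}\to D\chi_\Omega$ weakly$^*$, and $P(\Omega_i^c)\to P(\Omega)$.
\item[(iii)] For every $j$, $(M,\dist,\vol,p_{i,j})$ converges in the pmGH sense to an $\RCD((n-1)k,n)$ space $(X_j,\dist_j,\haus,p_j)$. The sets $\Omega^d_{i,j}$ converge in $L^1$-strong to a bounded isoperimetric region $Z_j\subset X_j$, and $P(\Omega^d_{i,j})\to P(Z_j)$.
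\item[(iv)] Neither perimeter nor volume is lost:
\[
I(V)=P(\Omega)+\sum_{j=1}^N P(Z_j),\qquad\qquad V=|\Omega|+\sum_{j=1}^N\haus(Z_j).
\]
\end{itemize}
Moreover $\haus(Z_j)\ge\delta$ for every $j$, and hence $N\le V/\delta$, where $\delta>0$ depends only on $n$, $k$, $v_0$ and $\min\{V,1\}$.
\end{thm}

In \cite{AFP} the sets $\Omega_i$ are assumed to be bounded and countably many pieces are allowed. The more detailed version \cite[Theorem 4.6]{AFP}, in which the pieces are cut out by balls, is recovered in Corollary \ref{cor:balls}. The finiteness of $N$ and a bound linear in $V$ are due to Antonelli, Nardulli and Pozzetta \cite{ANP}. Their results also cover nonsmooth ambient spaces and give $N\le1$ for small $V$; we do not address these two extensions.

The decomposition yields the second main result of \cite{AFP}, which extends a theorem of Mondino and Nardulli \cite{MN}. Let $\mathbb M^n_k$ be the simply connected space form of dimension $n$ and curvature $k$. We call $M$ \emph{GH-asymptotic} to $\mathbb M^n_k$ if $(M,\dist,x_i)$ converges to $\mathbb M^n_k$ in the pointed Gromov--Hausdorff sense whenever the points $x_i$ diverge.

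\begin{thm}[Existence]\label{thm:existence}
Let $k\le0$, and let $(M^n,g)$ be complete and noncompact, with $\ric\ge(n-1)k$ outside a compact set $\mathcal C$. If $M$ is GH-asymptotic to $\mathbb M^n_k$, then it contains isoperimetric regions of every volume $V>0$.
\end{thm}

The proofs of the decomposition in \cite{AFP,ANP}, surveyed in \cite{Poz}, start from the splitting of \cite{RR} and apply the concentration-compactness lemma of Lions \cite{Lions} repeatedly, possibly infinitely many times. The errors made at all the stages must then be summed. Further arguments give the continuity of $I$, the semicontinuity of the profiles of the limit spaces, and the boundedness of $\Omega$. Finiteness of $N$ relies on the regularity theory of isoperimetric sets in $\RCD$ spaces \cite{APP}, and the linear bound on the differential inequalities of \cite{APPS}. In Euclidean space the iteration can be replaced by ordering the cubes of a grid by mass, see \cite{CT}, but that compactness argument still produces countably many, possibly unbounded, pieces.

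We use none of these steps. The proof rests on a comparison between two exponents. Discarding a small piece of volume $m$ saves perimeter of order at least $m^{(n-1)/n}$. On the other hand, we show in Proposition \ref{prop:volume} that the volume $m$ can be restored at a cost of at most
\[
\Phi(m)=\Lambda\big(m+m^{n/(n+1)}\big),
\]
which is much smaller. We therefore minimize $P(F)+2\Phi(|\Omega_i\setminus F|)$ among the subsets $F$ of $\Omega_i$. The minimizer has almost all the volume of $\Omega_i$, and it has a definite amount of volume near each of its points. Hence it lies in boundedly many balls of radius $2$, and the problem becomes a compact one. Apart from textbook material, we quote only the convergence theorem for the spaces and the local convergence results for sets in \cite{ABS}. Both are also used in \cite{AFP,ANP}.

The ingredients have a history. Improving a minimizing sequence by an auxiliary problem posed inside each of its terms comes from spectral shape optimization, where it is based on the shape subsolutions of Bucur \cite{Buc}; see \cite{BM,BV}, and \cite{DPV} for problems with perimeter. Confinement to finitely many balls goes back to Almgren \cite{Alm}, see \cite[Chapter 29]{Mag}. Lemma \ref{lem:ball} is a form, with the model constant, of the deformation inequality of \cite{GMT}, \cite[Lemma 4.8]{NO} and \cite[Theorem 1.1]{APP}. The idea of adding a ball where the set is already dense also appears in \cite{GMT,APP}. Lemma \ref{lem:average} and its corollary follow Coulhon and Saloff-Coste \cite{CSC}, with an integration over the unit tangent bundle in the manner of Croke \cite{Cro}. The known direct estimates on $I$ give the H\"older exponent $(n-1)/n$ \cite{Gal,MFN}, which is just too weak for our purpose. Local Lipschitz continuity is known \cite{APPS}, but its proof uses the decomposition itself. What we add is the direct estimate with exponent $n/(n+1)$ and its use as a penalization.

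\medskip
\textbf{Plan of the paper.} Section \ref{sec:prelim} fixes the notation and states the results we quote. In Section \ref{sec:profile} we estimate the cost of correcting the volume of a set. Section \ref{sec:decomposition} contains the penalization argument and the proofs of Theorems \ref{thm:main} and \ref{thm:existence}. Appendix \ref{app} proves a standard slicing inequality.

\section{Definitions and preliminary results}\label{sec:prelim}

All sets are Borel, balls are open, and metric measure spaces $(X,\dist,\meas)$ are proper, with $\meas$ finite on bounded sets. We write $\lip f$ for the slope of a locally Lipschitz function $f$. On $M$ it equals $|\nabla f|$ almost everywhere.

\begin{defn}[Perimeter and isoperimetric regions]
The total variation of $f\in L^1_{\rm loc}(X)$ is
\[
|Df|(X):=\inf\Big\{\liminf_\ell\int_X\lip f_\ell\de\meas\ :\ f_\ell\text{ locally Lipschitz},\ f_\ell\to f\text{ in }L^1_{\rm loc}\Big\},
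\]
and $P(E):=|D\chi_E|(X)$. A set of finite measure is an \emph{isoperimetric region} if its perimeter is least among the sets of the same measure.
\end{defn}

The total variation is lower semicontinuous in $L^1_{\rm loc}$, and $P(E)=P(X\setminus E)$. If $P(E)<\infty$, there are locally Lipschitz functions $f_\ell:X\to[0,1]$ converging to $\chi_E$ in $L^1_{\rm loc}$ and almost everywhere, with $\int\lip f_\ell\de\meas\to P(E)$. The phrase ``let $f\to\chi_E$'' will refer to such a sequence. On $M$ this is the usual perimeter. It is additive on sets at positive distance, and sequences with bounded perimeters are precompact in $L^1_{\rm loc}$. See \cite{Mir,MPPP}.

If $E\subset X$ has finite measure and perimeter, $x\in X$, and $u(r):=\meas(E\cap B_r(x))$, then
\begin{equation}\label{eq:slice}
P(E\cap B_r(x))+P(E\setminus B_r(x))\le P(E)+2u'(r)\qquad\text{for a.e. }r>0.
\end{equation}
A proof is given in Appendix \ref{app}.

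\subsection{Comparison geometry}

Let $\sn_k$ solve $\sn_k''+k\sn_k=0$ with $\sn_k(0)=0$ and $\sn_k'(0)=1$. The area and the volume of a ball of radius $r$ in $\mathbb M^n_k$, and their ratio, are
\[
s(r):=n\omega_n\sn_k^{n-1}(r),\qquad v(r):=\int_0^r s(t)\de t,\qquad h(r):=\frac{s(r)}{v(r)}.
\]
Since $s'/s$ is nonincreasing, $s(r)=\int_0^r s'\ge v(r)s'(r)/s(r)$. Thus \emph{$h$ is nonincreasing}.

In polar coordinates at $x\in M$ write $\mathrm d\vol=\theta(t,\xi)s(t)\de t\de\xi$. Here $\mathrm d\xi$ is the uniform probability measure on the unit sphere of $T_xM$, and $\theta=0$ from the cut time on. Bishop's theorem \cite[Chapter III]{Cha} states that, if $\ric\ge(n-1)k$ on $B_L(x)$, then
\begin{equation}\label{eq:bishop}
0\le\theta\le1\quad\text{and}\quad t\mapsto\theta(t,\xi)\text{ is nonincreasing on }(0,L).
\end{equation}
Consequently $|B_r(x)|/v(r)$ is at most $1$ and nonincreasing on $(0,L)$. Under \eqref{eq:H} we can therefore fix $A=A(n,k,v_0)\ge1$ such that
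\begin{equation}\label{eq:A}
h(r)\le A/r,\qquad v(r)\le Ar^n,\qquad |B_r(x)|\ge r^n/A\qquad\text{for all }x\in M,\ 0<r\le1.
\end{equation}

\subsection{Convergence of spaces and of sets}

We abbreviate pointed, and pointed measured, Gromov--Hausdorff convergence as pGH and pmGH. The definition of $\RCD$ space will play no role. The next statement combines Gromov's precompactness theorem with volume convergence \cite{Col,CC}, in the form of \cite[Theorem 1.2]{DPG}.

\begin{thm}\label{thm:GH}
Let $\ric\ge(n-1)k$ on $M$ and let $p_i\in M$. A subsequence of $(M,\dist,p_i)$ has a pGH limit $(X,\dist_X,p)$. Suppose that $\inf_i|B_1(p_i)|>0$, or that $X$ has Hausdorff dimension $n$. Then $(X,\dist_X,\haus)$ is an $\RCD((n-1)k,n)$ space, and along this subsequence $(M,\dist,\vol,p_i)\to(X,\dist_X,\haus,p)$ in the pmGH sense. In particular $|B_r(p_i)|\to\haus(B_r(p))$ for all $r>0$.
\end{thm}

Realize such a pmGH convergence by isometric embeddings in a common space. Sets $F_i\subset M$ of finite volume converge \emph{in $L^1$-strong} to $F\subset X$ if $|F_i|\to\haus(F)<\infty$ and $\chi_{F_i}\vol\to\chi_F\haus$ against bounded continuous functions with bounded support. The following result is due to Ambrosio, Bru\`e and Semola \cite[Propositions 3.3, 3.6, 3.8 and Corollary 3.4]{ABS}.

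\begin{prop}\label{prop:ABS}
Let $(M,\dist,\vol,p_i)\to(X,\dist_X,\haus,p)$ as in Theorem \ref{thm:GH}.
\begin{itemize}
\item[(a)] If $F_i\subset B_R(p_i)$ and $\sup_iP(F_i)<\infty$, then a subsequence converges in $L^1$-strong to a set $F\subset\overline B_R(p)$.
\item[(b)] If $F_i\to F$ in $L^1$-strong and $\sup_iP(F_i)<\infty$, then $P(F)\le\liminf_iP(F_i)$.
\item[(c)] If $F\subset X$ is bounded and $P(F)<\infty$, then there are $S>0$ and, along a subsequence, sets $F_i\subset B_S(p_i)$ such that $F_i\to F$ in $L^1$-strong and $P(F_i)\to P(F)$.
\end{itemize}
\end{prop}

\section{Ricci lower bounds and isoperimetric profile}\label{sec:profile}

This section takes place entirely on $M$. We draw two inequalities from \eqref{eq:bishop}. The first one bounds the cost of adding or removing a ball, and it does not require \eqref{eq:H}.

\begin{lemma}\label{lem:ball}
Let $\ric\ge(n-1)k$ on $B_L(x)$, let $0<r<L$, and put $B=B_r(x)$. Every finite perimeter set $E$ satisfies
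\[
P(E\cup B)\le P(E)+h(r)|B\setminus E|,\qquad\qquad P(E\setminus B)\le P(E)+h(r)|B\cap E|.
\]
\end{lemma}

\begin{proof}
The second inequality is the first one applied to $M\setminus E$. Let $\rho=\dist(x,\cdot)$, and let $\psi\ge0$ be Lipschitz with compact support in $B_L(x)$. In polar coordinates,
\begin{equation}\label{eq:lap}
\int_M\Big(\psi+\frac{\langle\nabla\psi,\nabla\rho\rangle}{h(\rho)}\Big)=\int\!\!\int_0^L\partial_t(v\psi)\,\theta\de t\de\xi\ge0.
\end{equation}
The sign follows by integrating by parts in $t$, because $v\psi\ge0$ vanishes at $t=0$ and $\theta\ge0$ is nonincreasing.

For $0<\eps<L-r$ let $\eta=\min\{1,(r+\eps-\rho)^+/\eps\}$, and let $f:M\to[0,1]$ be locally Lipschitz. Take $\psi=(1-f)\eta$ in \eqref{eq:lap}. Since $\nabla\eta=-|\nabla\eta|\nabla\rho$ and $h$ is nonincreasing, we get
\[
\frac1{h(r)}\int(1-f)|\nabla\eta|\le\frac1{h(r+\eps)}\int\eta|\nabla f|+\int(1-f)\eta.
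\]
The function $w=f+(1-f)\eta$ satisfies $|\nabla w|\le(1-\eta)|\nabla f|+(1-f)|\nabla\eta|$. Hence
\[
\int|\nabla w|\le\frac{h(r)}{h(r+\eps)}\int|\nabla f|+h(r)\int(1-f)\eta.
\]
Let $f\to\chi_E$ and then $\eps\to0$. Then $w\to\chi_{E\cup B}$, and lower semicontinuity gives the claim.
\end{proof}

The second inequality says that, on average, small balls centered in $E$ are almost contained in $E$.

\begin{lemma}\label{lem:average}
Assume \eqref{eq:H}. For every finite perimeter set $E$ and every $0<r\le1$,
\[
\int_E|B_r(x)\setminus E|\de x\le Ar^{n+1}P(E).
\]
\end{lemma}

\begin{proof}
Let $\mathrm d\mu=\mathrm d\xi\de x$ be the Liouville measure on the unit tangent bundle $SM$, and let $\gamma_\xi$ be the geodesic with initial velocity $\xi$. The geodesic flow preserves $\mu$. So, for a locally Lipschitz $f$,
\[
\int_{SM}|f(\gamma_\xi(t))-f(\gamma_\xi(0))|\de\mu\le\int_0^t\!\!\int_{SM}\lip f(\gamma_\xi(\tau))\de\mu\de\tau=t\int_M\lip f.
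\]
Multiply by $s(t)$ and integrate over $0<t<r$. Since $\theta\le1$, this gives
\[
\int_M\int_{B_r(x)}|f(y)-f(x)|\de y\de x\le r\,v(r)\int_M\lip f.
\]
Let $f\to\chi_E$, and use Fatou's lemma and \eqref{eq:A}.
\end{proof}

A first consequence is the classical isoperimetric inequality for small volumes.

\begin{cor}\label{cor:small}
Assume \eqref{eq:H}. There is $c=c(n,k,v_0)>0$ such that $P(E)\ge c|E|^{(n-1)/n}$ whenever $|E|\le1/(2A)$.
\end{cor}

\begin{proof}
We may assume $|E|>0$. With $r=(2A|E|)^{1/n}\le1$, \eqref{eq:A} gives $|B_r(x)\setminus E|\ge|E|$ for every $x$. Lemma \ref{lem:average} then yields $|E|^2\le A(2A|E|)^{(n+1)/n}P(E)$.
\end{proof}

Together, the two lemmas allow us to correct the volume of an arbitrary set at a cost of lower order.

\begin{prop}[Volume correction]\label{prop:volume}
Assume \eqref{eq:H} and let $V>0$. There is $\Lambda>0$, depending only on $n$, $k$, $v_0$ and $\min\{V,1\}$, such that, with $\Phi(m):=\Lambda(m+m^{n/(n+1)})$, every $E\subset M$ of finite volume and perimeter satisfies
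\begin{equation}\label{eq:volume}
I(V)\le P(E)+\Phi\big(\big||E|-V\big|\big).
\end{equation}
\end{prop}

\begin{proof}
Let $m=\big||E|-V\big|$, which we may assume to be positive.

Suppose first that $|E|>V$. As $E$ has finite volume, $|E\cap B_1(x)|\le m$ for some distant point $x$. By continuity, $|E\cap B_t(x)|=m$ for some $t\ge1$. Lemma \ref{lem:ball} gives $I(V)\le P(E\setminus B_t(x))\le P(E)+Am$.

Suppose now that $|E|<V$, and put $\lambda=h(v^{-1}(\min\{V,1\}))$. A ball of volume $V$ has radius at least $v^{-1}(V)$, so Lemma \ref{lem:ball} applied to the empty set gives $I(V)\le\lambda V$. If $P(E)\ge\lambda|E|$, it follows that $I(V)\le P(E)+\lambda m$. If instead $P(E)<\lambda|E|$, let
\[
r=\min\big\{1,(m/(A\lambda))^{1/(n+1)}\big\}.
\]
By Lemma \ref{lem:average} there is $x\in E$ with $|B_r(x)\setminus E|\le A\lambda r^{n+1}\le m$. Since $|M|=\infty$, we have $|B_t(x)\setminus E|=m$ for some $t\ge r$. As $h(t)\le h(r)\le A/r$, Lemma \ref{lem:ball} gives
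\[
I(V)\le P(E\cup B_t(x))\le P(E)+\frac{Am}{r}\le P(E)+Am+A(A\lambda)^{\frac1{n+1}}m^{\frac n{n+1}}.\qedhere
\]
\end{proof}

\section{Asymptotic mass decomposition of minimizing sequences}\label{sec:decomposition}

In the first two subsections we assume \eqref{eq:H}, fix $V>0$, and take $\Phi$ from Proposition \ref{prop:volume}. The function $\Phi$ is continuous, increasing and subadditive, and $\Phi(m)=o(m^{(n-1)/n})$ as $m\to0$.

\subsection{A selection lemma}

\begin{lemma}\label{lem:selection}
There is $\delta>0$, depending only on $n$, $k$, $v_0$ and $\min\{V,1\}$, with the following property. Every finite perimeter set $G\subset M$ of volume $V$ has a subset $E$ such that
\begin{gather}
P(E)\le P(G),\qquad\qquad\Phi(|G\setminus E|)\le P(G)-I(V),\label{eq:sel1}\\
|E\cap B_1(x)|\ge\delta\qquad\text{for every }x\in E.\label{eq:sel2}
\end{gather}
\end{lemma}

\begin{proof}
Let $E$ minimize
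\[
P(F)+2\Phi(|G\setminus F|)\qquad\text{among all }F\subset G.
\]
A minimizer exists by compactness and lower semicontinuity: since $|G|<\infty$, subsets of $G$ that converge in $L^1_{\rm loc}$ converge in $L^1$. By \eqref{eq:volume} and by comparison with $F=G$,
\[
I(V)+\Phi(|G\setminus E|)\le P(E)+2\Phi(|G\setminus E|)\le P(G).
\]
This proves \eqref{eq:sel1}.

After removing a null set from $E$, we may assume that every ball centered in $E$ meets $E$ in positive volume. Fix $x\in E$ and let $u(r)=|E\cap B_r(x)|>0$. Comparison with $F=E\setminus B_r(x)$ and the subadditivity of $\Phi$ give $P(E)\le P(E\setminus B_r(x))+2\Phi(u(r))$. Adding \eqref{eq:slice}, we obtain
\begin{equation}\label{eq:ode}
P(E\cap B_r(x))\le2u'(r)+2\Phi(u(r))\qquad\text{for a.e. }r>0.
\end{equation}
Let $c$ be as in Corollary \ref{cor:small}, and choose $\delta_0\in(0,1/(2A)]$ so that $4\Phi(m)\le c\,m^{(n-1)/n}$ for $m\le\delta_0$. If $u(1)\le\delta_0$, then Corollary \ref{cor:small} and \eqref{eq:ode} give $u'\ge\frac c4u^{(n-1)/n}$, that is, $(u^{1/n})'\ge c/(4n)$, almost everywhere in $(0,1)$. Since $u^{1/n}$ is nondecreasing, $u(1)\ge(c/(4n))^n$. Thus \eqref{eq:sel2} holds with $\delta=\min\{\delta_0,(c/(4n))^n\}$.
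\end{proof}

\subsection{Proof of the decomposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We pass to subsequences finitely many times, without relabeling.

\smallskip
\emph{Step 1. The pieces.} Let $E_i\subset\Omega_i$ be given by Lemma \ref{lem:selection}. By \eqref{eq:sel1},
\begin{equation}\label{eq:Ei}
|E_i|\to V,\qquad\qquad\limsup_iP(E_i)\le I(V).
\end{equation}
By \eqref{eq:sel2}, a family of points of $E_i$ at mutual distance at least $2$ has at most $V/\delta$ elements. Take a maximal such family $x_{i,1},\dots,x_{i,Q}$, so that the balls $B_2(x_{i,a})$ cover $E_i$, and put $x_{i,0}=o$. We may assume that $Q$ does not depend on $i$ and that each $\dist(x_{i,a},x_{i,b})$ has a limit in $[0,\infty]$.

Call $a,b\in\{0,\dots,Q\}$ equivalent if this limit is finite. Choose one index in each class, choosing $0$ in its own class, and denote the corresponding points by $p_{i,0}=o,\,p_{i,1},\dots,p_{i,N}$. Then (i) holds, and there is $R\ge1$ such that the balls $B_R(p_{i,j})$, $0\le j\le N$, cover $E_i$ for all $i$. Set
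\[
E_{i,j}:=E_i\cap B_R(p_{i,j}),\qquad\Omega_i^c:=E_{i,0},\qquad\Omega^d_{i,j}:=E_{i,j}\quad(j\ge1).
\]
For large $i$ the sets $E_{i,j}$ are at positive distance from one another, and so
\begin{equation}\label{eq:sum}
|E_i|=\sum_{j=0}^N|E_{i,j}|,\qquad\qquad P(E_i)=\sum_{j=0}^NP(E_{i,j}).
\end{equation}
For $j\ge1$ we have $p_{i,j}\in E_i$, hence $|E_{i,j}|\ge\delta$.

\smallskip
\emph{Step 2. The limits.} By Theorem \ref{thm:GH} and Proposition \ref{prop:ABS}(a), for each $j\ge1$ we may assume that $(M,\dist,\vol,p_{i,j})\to(X_j,\dist_j,\haus,p_j)$ and that $E_{i,j}$ converges in $L^1$-strong to a bounded set $Z_j\subset X_j$. Note that $\haus(Z_j)\ge\delta$. For $j=0$ we put $X_0=M$, and we may assume that $E_{i,0}$ converges in $L^1(M)$ to a set $Z_0=:\Omega\subset B_R(o)$. As the perimeters are bounded, $D\chi_{E_{i,0}}\to D\chi_\Omega$ weakly$^*$. By \eqref{eq:Ei} and \eqref{eq:sum},
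\begin{equation}\label{eq:mass}
\sum_{j=0}^N\haus(Z_j)=V.
\end{equation}

\emph{Step 3. Competitors in the limit spaces.} We claim that any sets $W_j\subset X_j$ of finite measure and perimeter, $0\le j\le N$, satisfy
\begin{equation}\label{eq:competitor}
I(V)\le\sum_{j=0}^NP(W_j)+\Phi\Big(\Big|\sum_{j=0}^N\haus(W_j)-V\Big|\Big).
\end{equation}
Suppose first that all the $W_j$ are bounded. Along a subsequence, Proposition \ref{prop:ABS}(c) gives sets $F_{i,j}\subset B_S(p_{i,j})$, $j\ge1$, whose volumes and perimeters tend to those of $W_j$. By (i), the sets $W_0,F_{i,1},\dots,F_{i,N}$ are at positive mutual distance for large $i$. Applying \eqref{eq:volume} to their union and letting $i\to\infty$ proves \eqref{eq:competitor}.

In general, fix $y_j\in X_j$. The function $u(r)=\haus(W_j\cap B_r(y_j))$ is monotone and bounded, so $u'$ is integrable on $(0,\infty)$. By \eqref{eq:slice} there are radii $r_\ell\to\infty$ with $\limsup_\ell P(W_j\cap B_{r_\ell}(y_j))\le P(W_j)$. Apply the bounded case to these truncations and let $\ell\to\infty$.

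\smallskip
\emph{Step 4. Conclusion.} We use in turn \eqref{eq:competitor} with \eqref{eq:mass}, Proposition \ref{prop:ABS}(b), and \eqref{eq:sum} with \eqref{eq:Ei}:
\begin{equation}\label{eq:chain}
I(V)\le\sum_{j=0}^NP(Z_j)\le\sum_{j=0}^N\liminf_iP(E_{i,j})\le\limsup_i\sum_{j=0}^NP(E_{i,j})\le I(V).
\end{equation}
Equality holds throughout, which proves (iv). Since $P(Z_j)\le\liminf_iP(E_{i,j})$ for each $j$, it also forces $P(E_{i,j})\to P(Z_j)$ for each $j$. Finally, let $W\subset X_j$ have finite perimeter and the same measure as $Z_j$. By \eqref{eq:competitor},
\[
\sum_{\ell=0}^NP(Z_\ell)=I(V)\le P(W)+\sum_{\ell\ne j}P(Z_\ell).
\]
Thus $P(Z_j)\le P(W)$, and each of $Z_0,\dots,Z_N$ is an isoperimetric region.
\end{proof}

In \cite[Theorem 4.6]{AFP} one starts from the radii $r_i$ of \cite[Theorem 2.1]{RR} and cuts the pieces out of $\Omega_i\setminus B_{r_i}(o)$ with balls. Those radii satisfy the assumptions of the next statement, which therefore recovers that version as well.

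\begin{cor}\label{cor:balls}
In the setting of Theorem \ref{thm:main}, suppose that $N\ge1$. Let $r_i\to\infty$ be such that $C_i:=\Omega_i\cap B_{r_i}(o)$ and $D_i:=\Omega_i\setminus B_{r_i}(o)$ satisfy $|C_i|\to|\Omega|$ and $P(C_i)+P(D_i)\to I(V)$. Then, along a subsequence, there are radii $T_{i,j}\ge1$, with finite limits for $1\le j<N$ and with $T_{i,N}\to\infty$, such that the balls $B_{T_{i,j}}(p_{i,j})$ have disjoint closures and (ii), (iii) hold for the sets $C_i$ and $D_i\cap B_{T_{i,j}}(p_{i,j})$. Moreover $P(D_i)\to\sum_{j=1}^NP(Z_j)$.
\end{cor}

\begin{proof}
For large $i$ we have $E_{i,0}\subset C_i$, and both volumes tend to $|\Omega|$. Hence $C_i$ differs from $E_{i,0}$, and $D_i$ differs from $\bigcup_{j\ge1}E_{i,j}$, by a set of vanishing volume. Let $R_{i,j}=R$ for $1\le j<N$, and let $R_{i,N}\ge R$ diverge so slowly that the balls $B_{R_{i,j}+2}(p_{i,j})$ are disjoint for large $i$. The volume of $D_i$ in each annulus $B_{R_{i,j}+1}(p_{i,j})\setminus B_{R_{i,j}}(p_{i,j})$ tends to zero. Removing one ball at a time and using \eqref{eq:slice}, we find $T_{i,j}\in(R_{i,j},R_{i,j}+1)$ with
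\[
\sum_{j=1}^NP(D_i\cap B_{T_{i,j}}(p_{i,j}))\le P(D_i)+o(1).
\]
Along a subsequence the bounded radii converge. The new pieces differ from the $E_{i,j}$ by sets of vanishing volume, so they have the same limits. Their total perimeter is at most $I(V)+o(1)$, so \eqref{eq:chain} holds for them too and their perimeters converge. The last claim follows from $P(C_i)\to P(\Omega)$ and (iv).
\end{proof}

\subsection{The existence theorem}

As in \cite{MN,AFP}, we replace the volume lost at infinity by distant balls; one ball will be enough. The comparison of Morgan and Johnson \cite[Theorem 3.5]{MJ} used in those papers is provided here by Lemma \ref{lem:ball}.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The Ricci curvature is bounded below on all of $M$, and $\mathbb M^n_k$ has Hausdorff dimension $n$. By Theorem \ref{thm:GH}, for every $r>0$,
\begin{equation}\label{eq:far}
|B_r(x)|\to v(r)\qquad\text{as }x\to\infty.
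\end{equation}
The function $x\mapsto|B_1(x)|$ is continuous and positive, so \eqref{eq:H} holds with some $k'\le k$ in place of $k$. Apply Theorem \ref{thm:main} to a minimizing sequence of volume $V$. Each $X_j$, $j\geq1$, is isometric to $\mathbb M^n_k$. If $N=0$, then $\Omega$ is the required region.

Otherwise let $m=V-|\Omega|>0$, and define $\varrho$ and $\varrho_j\le\varrho$ by $v(\varrho)=m$ and $v(\varrho_j)=\haus(Z_j)$. Balls are isoperimetric in $\mathbb M^n_k$ (see \cite{Rit}), so
\[
\sum_{j=1}^NP(Z_j)\ge\sum_{j=1}^Nh(\varrho_j)v(\varrho_j)\ge h(\varrho)\,m.
\]
By \eqref{eq:far} and the boundedness of $\Omega$, there is $x$ such that $B_{\varrho+1}(x)$ is disjoint from $\mathcal C\cup\Omega$ and has volume greater than $m$. Choose $t<\varrho+1$ with $|B_t(x)|=m$. Since $|B_t(x)|\le v(t)$, we have $t\ge\varrho$. The set $\Omega\cup B_t(x)$ has volume $V$, and Lemma \ref{lem:ball} gives
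\[
P(\Omega\cup B_t(x))\le P(\Omega)+h(\varrho)\,m\le P(\Omega)+\sum_{j=1}^NP(Z_j)=I(V).\qedhere
\]
\end{proof}

\appendix
\section{The slicing inequality}\label{app}

We prove \eqref{eq:slice}. Let $\rho=\dist(x,\cdot)$. All but countably many level sets of $\rho$ are $\meas$-null. Take $r$ at which $u$ is differentiable and $\eps>0$, such that $\{\rho=r\}$ and $\{\rho=r+\eps\}$ are null. Let $\eta=\min\{1,(r+\eps-\rho)^+/\eps\}$. Every locally Lipschitz $f:X\to[0,1]$ satisfies
\[
\lip(\eta f)+\lip((1-\eta)f)\le\lip f+\frac2\eps\,f\,\chi_{\{r\le\rho\le r+\eps\}}.
\]
Integrating and letting $f\to\chi_E$, we obtain
\[
|D(\eta\chi_E)|(X)+|D((1-\eta)\chi_E)|(X)\le P(E)+2\,\frac{u(r+\eps)-u(r)}{\eps}.
\]
Now let $\eps\to0$ and use lower semicontinuity.\qed

\end{document}
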